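\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\title{The Cross Number of Finite Abelian Groups of Large Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\kk{\mathsf{k}}
\def\KK{\mathsf{K}}
\def\ord{\operatorname{ord}}
\def\rad{\operatorname{rad}}
\def\F{\mathbb{F}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\begin{document}
\maketitle

\begin{abstract}
We determine the cross numbers $\KK(G)$ and $\kk(G)$ for finite abelian groups whose rank may grow as a power of their smallest prime divisor $P$. We prove the formula conjectured by Krause and Zahlten, and the description of the extremal sequences conjectured by Kim, for every direct sum of at most $cP^{1/8}$ cyclic groups of prime power order, where $c>0$ is absolute. There is no condition on the exponent or on the relative sizes of the primes. When the exponent is at most a fixed power of $P$, the rank may be of order $P/\log^2P$. We also bound $\kk(G)$ for every finite abelian group by its conjectured value plus an explicit error term.
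\end{abstract}

\section{Introduction}

Let $G$ be a nontrivial finite abelian group, written additively. A \textit{sequence} over $G$ is a finite unordered list $S=g_1\cdots g_l$ of elements of $G$. Repetition is allowed, and equal terms in different positions are distinguished. We write $|S|=l$ for the length, $\sigma(S)$ for the sum, and $\Sigma_0(S)$ for the set of sums of all subsequences, including the empty one. The sequence is \textit{zero-sum free} if no nonempty subsequence has sum $0$. A nonempty sequence with sum $0$ is \textit{minimal zero-sum} if its proper subsequences are zero-sum free.

The \textit{cross number} of $S$ is
$$\kk(S)=\sum_{i=1}^l\frac1{\ord(g_i)}.$$
Its maximum over zero-sum free sequences is denoted by $\kk(G)$, and its maximum over minimal zero-sum sequences by $\KK(G)$. These invariants come from the study of factorizations in Krull monoids with class group $G$.

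Write $G=C_{n_1}\oplus\cdots\oplus C_{n_R}$ with prime powers $n_i>1$. We call $R$ the \textit{total rank} of $G$. Throughout, $n$ is the exponent of $G$, $P$ is the smallest prime dividing $n$, $G_p$ is the $p$-primary component, and $r\le R$ is the largest rank of any $G_p$. The letters $p,q$ denote primes dividing $n$, and logarithms are natural. Put
$$\kk^\star(G)=\sum_{i=1}^R\Bigl(1-\frac1{n_i}\Bigr),\qquad \KK^\star(G)=\kk^\star(G)+\frac1n.$$
Taking $n_i-1$ copies of a generator of each summand shows that $\kk(G)\ge\kk^\star(G)$. Appending the sum of these generators shows that $\KK(G)\ge\KK^\star(G)$.

\begin{conj}[Krause and Zahlten \cite{KZ}]\label{conj:KZ}
We have $\KK(G)=\KK^\star(G)$ and $\kk(G)=\kk^\star(G)$.
\end{conj}

Call an integer \textit{mixed} if it has at least two distinct prime divisors, and call an element mixed if its order is. Kim proposed that mixed terms are essentially absent from extremal sequences.

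\begin{conj}[Kim \cite{Kim}]\label{conj:Kim}
A zero-sum free sequence with cross number $\kk(G)$ has no mixed term, and a minimal zero-sum sequence with cross number $\KK(G)$ has at most one.
\end{conj}

Kim names the rank and the number of primes as the two obstacles to these conjectures. In this paper we allow both to grow polynomially with $P$.

\section{Previous Results}

The starting point is the case of one prime, which we shall use.

\begin{thm}[Geroldinger \cite{G}]\label{thm:pgroup}
Conjecture~\ref{conj:KZ} holds for all finite abelian $p$-groups.
\end{thm}

Geroldinger and Schneider \cite{GS2} proved Conjecture~\ref{conj:KZ} for $C_{p^a}\oplus C_{p^b}\oplus C_q^s$, and for certain sums of a cyclic group and an elementary $q$-group. He \cite{H} showed that the formula for $\kk$ survives the addition of a cyclic $p$-group when $p$ is small enough compared with the other primes. Kim \cite{Kim} extended this to $p$-groups of rank two. Kim also proved both conjectures for the sum of a $p$-group and a cyclic $q$-group, and for cyclic groups whose order is a product of three distinct primes.

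In each of these families at most one primary component has rank above two. The inductive results of He and Kim bound the number of terms of a given order by finding short zero-sum subsequences in $C_p^r$. The length needed to force such a subsequence is exponential in $r$, so these bounds give little once $r$ is much larger than $\log p$.

For arbitrary groups, Geroldinger and Schneider \cite{GS3} proved $\kk(G)\le\log|G|$. Girard \cite{Girard} bounded $\kk(G)$ by the number of primes dividing $n$ times a constant depending on $r$.

There has been recent progress on the unweighted problem, which concerns the Davenport constant $\mathsf D(G)$. Wang \cite{W} proved $\mathsf D(G)\le\frac{16}5rn$. Gao, Geroldinger, Wang and Zeng \cite{GGWZ} proved $\mathsf D(C_n^r)=r(n-1)+1$ for fixed $r$ and all $n$ above a threshold that is not made explicit. They also showed that this formula fails in rank $O(n)$ whenever $n$ is mixed. The size of the rank relative to the orders of the elements is therefore a real issue in such problems.

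\section{Summary of Main Results}

Both conjectures hold for $p$-groups, so we state our results for mixed $n$.

\begin{thm}\label{thm:A}
There is an absolute constant $C_0$ with the following property. If $n$ is mixed and $P\ge C_0R^8$, then:
\begin{enumerate}
\item $\KK(G)=\KK^\star(G)$ and $\kk(G)=\kk^\star(G)$.
\item Every zero-sum free sequence with cross number $\kk(G)$ has the form $\prod_pS_p$, where $S_p$ is zero-sum free over $G_p$ and $\kk(S_p)=\kk^\star(G_p)$.
\item Every minimal zero-sum sequence with cross number $\KK(G)$ has the form $g\prod_pS_p$, with the $S_p$ as in (2) and $\ord(g)=n$.
\end{enumerate}
\end{thm}

If the exponent is not too large, the rank may be almost as large as the primes. Let $\Omega(n)$ be the number of prime factors of $n$, counted with multiplicity.

\begin{thm}\label{thm:B}
There is an absolute constant $C_1$ such that (1)--(3) hold whenever $n$ is mixed and
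$$P\ge C_1\,\Omega(n)^2\log|G|\,\log\log|G|.$$
\end{thm}

For example, both conjectures hold for $C_p^s\oplus C_q^t$ when $p<q\le p^{10}$ and $s+t\le cp/\log^2p$, with $c>0$ absolute. Our last result has no hypothesis on $G$. Put
$$E(G)=\sum_{p\mid n}\frac{\log|G/G_p|}p.$$

\begin{thm}\label{thm:C}
For every $G$ we have $\kk(G)\le\kk^\star(G)+\frac23E(G)$. In a zero-sum free sequence with cross number at least $\kk^\star(G)$, the mixed terms have total cross number at most $6E(G)$.
\end{thm}

In particular $\kk(C_n^r)/\kk^\star(C_n^r)\to1$ as $(\log n)/P\to0$, uniformly in $r$.

The proofs compare the mixed terms with the amounts by which the primary parts of a sequence fall short of being extremal. If the shortfall at $p$ is large, an argument in characteristic $p$ shows that it pays for almost all terms of order divisible by $p$. A term involving two such primes is then paid for nearly twice. If the shortfall is small, the $p$-primary part can cancel many multiples of any given element, and we use sunflowers to find such multiples among the sums of mixed terms.

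Several ingredients come from earlier work. Nilpotence in modular group algebras was used by Olson \cite{O}, and Lemma~\ref{lem:nil} is an algebraic form of the formula for $\kk$ in Theorem~\ref{thm:pgroup}. Annihilating characters by linear factors is due to van Emde Boas and Kruyswijk \cite{EK}. Wang \cite{W} combined the group algebra method with random choices, and Lemma~\ref{lem:cover} should be regarded as a weighted version of that idea. Sunflowers were used to find equal subset sums by Erd\H os and S\'ark\"ozy \cite{ES}. Amalgamation is a standard tool for cross numbers; see \cite{H,Kim}.

\section{Proof of Theorem~\ref{thm:C}}

We begin with this theorem because the other two depend on its proof. For a positive integer $d$, let $d_p$ be the largest power of $p$ dividing $d$, let $\rad(d)$ be the product of the primes dividing $d$, and let $G[d]=\{g\in G:dg=0\}$. The component of $g\in G$ in $G_p$ is $g_p$.

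\begin{defn}\label{defn:deficit}
Write a zero-sum free sequence as $S=M\prod_pS_p$, where $S_p$ consists of the terms in $G_p$ and $M$ consists of the mixed terms. The \textit{deficit} at $p$ and the \textit{total deficit} are
$$\delta_p=\kk^\star(G_p)-\kk(S_p)\ge0,\qquad\Delta=\sum_p\delta_p.$$
We write $a(d)$ for the number of terms of $S$ of order $d$.
\end{defn}

With this notation,
\begin{equation}\label{eq:account}
\kk(S)=\kk^\star(G)-\Delta+\kk(M).
\end{equation}
We write $X^g$ for the basis elements of a group algebra.

\begin{lem}\label{lem:nil}
If $T$ is a sequence over $G_p$ with $\kk(T)>\kk^\star(G_p)$, then the product of $1-X^g$ over the terms $g$ of $T$ is zero in $\F_p[G_p]$.
\end{lem}

\begin{proof}
Choose a basis $(e_i)$ of $G_p$ with orders $m_i$, and put $y_i=X^{e_i}-1$. Then $\F_p[G_p]$ is the polynomial ring in the $y_i$ modulo the relations $y_i^{m_i}=0$. Give $y_i$ weight $1/m_i$. Every nonzero monomial has weight at most $\kk^\star(G_p)$.

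If $g$ has order $m$, its $i$th coordinate is a multiple of $u_i=\max(1,m_i/m)$. The element $X^{u_ie_i}-1=y_i^{u_i}$ has weight at least $1/m$. Hence $1-X^g$ is a combination of monomials of weight at least $1/m$. The product is therefore a combination of monomials of weight at least $\kk(T)$, all of which vanish.
\end{proof}

Let $f_p\in\F_p[G_p]$ be the product of $1-X^g$ over the terms of $S_p$, and let $f_p(x)$ denote its coefficient at $X^x$. Then $f_p(0)=1$, and $f_p(x)\ne0$ implies $x\in\Sigma_0(S_p)$. Lemma~\ref{lem:nil} gives
\begin{equation}\label{eq:kill}
f_p\prod_{i=1}^t(1-X^{x_i})=0\quad\text{whenever }x_i\in G_p\text{ and }\sum_{i=1}^t\frac1{\ord(x_i)}>\delta_p.
\end{equation}

\begin{lem}[Covering lemma]\label{lem:cover}
Let $H\le G$ have order prime to $p$. Let $T$ be a subsequence of $M$ whose terms lie in $G_p\oplus H$ and have order divisible by $p$. For every $\lambda>0$,
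$$\kk(T)\le\frac1{1-e^{-\lambda}}\Bigl(\lambda\delta_p+\frac{\log|H|}p\Bigr).$$
\end{lem}

\begin{proof}
Let $F$ be an algebraic closure of $\F_p$. Write the terms of $T$ as $x_i+y_i$, where $x_i\in G_p$ has order $u_i\ge p$ and $y_i\in H$ has order $v_i$. Choose $\alpha_i$ uniformly among the $v_i$th roots of unity in $F$, independently for each $i$. Since $S$ is zero-sum free, the element
$$\Pi=f_p\prod_i(1-\alpha_iX^{x_i+y_i})\in F[G_p\oplus H]$$
has coefficient $1$ at $X^0$, so it is nonzero.

The $|H|$ characters $\chi:H\to F^\times$ give an isomorphism $F[G_p\oplus H]\cong\prod_\chi F[G_p]$. The component of $\Pi$ at $\chi$ is $f_p\prod_i(1-\alpha_i\chi(y_i)X^{x_i})$. Let $W_\chi$ be the sum of $1/u_i$ over those $i$ with $\alpha_i\chi(y_i)=1$. By \eqref{eq:kill} the component vanishes if $W_\chi>\delta_p$. Thus, for every choice of the $\alpha_i$, some $\chi$ has $W_\chi\le\delta_p$.

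For fixed $\chi$ the events $\alpha_i\chi(y_i)=1$ are independent and have probabilities $1/v_i$. By concavity, $1-e^{-\lambda x}\ge(1-e^{-\lambda})x$ for $0\le x\le1$. Hence
$$\mathbb E\,e^{-\lambda pW_\chi}=\prod_i\Bigl(1-\frac{1-e^{-\lambda p/u_i}}{v_i}\Bigr)\le\exp\bigl(-(1-e^{-\lambda})\,p\,\kk(T)\bigr).$$
Markov's inequality and a union bound over $\chi$ now give
$$1\le|H|\exp\bigl(\lambda p\delta_p-(1-e^{-\lambda})\,p\,\kk(T)\bigr).\qedhere$$
\end{proof}

We shall mostly take $\lambda=1/4$, which gives
\begin{equation}\label{eq:quarter}
\kk(T)\le1.14\,\delta_p+4.6\,\frac{\log|H|}p.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
For each $p$ apply Lemma~\ref{lem:cover} with $H=\bigoplus_{q\ne p}G_q$ to all mixed terms of order divisible by $p$, and add the resulting inequalities. Every mixed term is counted at least twice. With $\lambda=3/2$ we obtain $2\kk(M)\le2\Delta+\frac43E(G)$, and the first claim follows from \eqref{eq:account}. With $\lambda=1/4$ we obtain
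\begin{equation}\label{eq:global}
\kk(M)\le0.57\,\Delta+2.3\,E(G).
\end{equation}
If $\kk(S)\ge\kk^\star(G)$, then $\Delta\le\kk(M)$, and \eqref{eq:global} gives $\kk(M)\le6E(G)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:A}}

From now on we assume $P\ge5$, which the hypotheses of Theorems~\ref{thm:A} and~\ref{thm:B} imply when $C_0$ and $C_1$ are large. We keep the notation of Definition~\ref{defn:deficit}. To remove the error term in \eqref{eq:global} we need bounds that remain useful when the deficits are very small.

\begin{lem}\label{lem:single}
If $d$ is mixed and $a(d)>0$, then $\delta_pd_p\ge1$ for some $p\mid d$.
\end{lem}

\begin{proof}
Let $g$ be a term of order $d$. If $\delta_p<1/d_p$, then $g_pS_p$ is not zero-sum free by Theorem~\ref{thm:pgroup}, so $-g_p\in\Sigma_0(S_p)$. If this held for all $p\mid d$, then $g$ would lie in a zero-sum subsequence of $S$.
\end{proof}

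\begin{lem}\label{lem:line}
Let $u,v\ge1$ be powers of $q$ with $\delta_qv<uq$, and let $x\in G[v]$. There is a set $B$ of at most $\delta_qv/u$ nonzero residues modulo $q$ such that $-iux\in\Sigma_0(S_q)$ for every $i\ge0$ whose residue is not in $B$.
\end{lem}

\begin{proof}
Put $s=\lfloor\delta_qv/u\rfloor<q$. Since $u(s+1)/v>\delta_q$, equation \eqref{eq:kill} gives
$$f_q(1-X^{ux})^{s+1}=f_q(1-X^x)^{u(s+1)}=0.$$
So the function $i\mapsto f_q(-iux)$ has vanishing $(s+1)$st difference. As $s<q$, Newton's formula shows that it is a polynomial in $i$ of degree at most $s$ over $\F_q$. Its value at $0$ is $1$. Take $B$ to be its set of roots.
\end{proof}

A \textit{sunflower} with $K$ petals is a family of $K$ distinct sets whose pairwise intersections all coincide. Bell, Chueluecha and Warnke \cite{BCW}, refining the work of Alweiss, Lovett, Wu and Zhang \cite{ALWZ}, proved the following. There is an absolute constant $c_0\ge4$ such that, for $K,s\ge2$, every family of more than $(c_0K\log s)^s$ sets of size $s$ contains a sunflower with $K$ petals. For $N\ge3$ put
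$$\ell(N)=3c_0s\log s,\qquad\text{where }s=\lceil\log N\rceil.$$

\begin{lem}\label{lem:sun}
Let $K\ge1$. A sequence of length $m>K\ell(N)$ over an abelian group of order $N\ge3$ has $K$ disjoint nonempty subsequences with the same sum.
\end{lem}

\begin{proof}
We may assume $K\ge2$. Among the sets of $s$ positions, at least
$$\frac1N\binom ms\ge\Bigl(\frac m{es}\Bigr)^s>(c_0K\log s)^s$$
have the same sum. Choose a sunflower with $K$ petals among them, and remove the common intersection from each of its members.
\end{proof}

The next lemma is where the exponential dependence on the rank is avoided. The rank enters only through $\ell$.

\begin{lem}[Counting lemma]\label{lem:count}
Let $d\mid n$ be mixed, let $p\mid d$, and put $b=d/d_p$. Then
$$\frac{a(d)}d\le\ell(|G[b]|)\Bigl(\frac1{d_p}+\delta_p\Bigr)\prod_{q\mid b}\Bigl(\frac1{d_q}+2\delta_q\Bigr).$$
\end{lem}

\begin{proof}
Put $t=\lfloor\delta_pd_p\rfloor+1$ and $w=\prod_{q\mid b}\lfloor1+2\delta_qd_q\rfloor$. If the inequality fails, then $a(d)>tw\,\ell(|G[b]|)$. Apply Lemma~\ref{lem:sun} to the components in $G[b]$ of the terms of order $d$. We obtain disjoint nonempty subsequences $T_1,\dots,T_{tw}$ of $M$ with
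$$\sigma(T_i)=x_i+y,\qquad x_i\in G[d_p],\quad y\in G[b],$$
where $y$ does not depend on $i$. We shall complete a union of some of them to a zero-sum subsequence.

Let $F$ be an algebraic closure of $\F_p$, and fix $q\mid b$. Let $u\ge1$ be the least power of $q$ with $\delta_qd_q<uq$, so that $u\le\max(1,\delta_qd_q)$. Let $B$ be given by Lemma~\ref{lem:line} for $x=y_q$ and $v=d_q$. Choose $\zeta\in F$ of order $uq$, and define
$$\Phi_q(j)=\Bigl(\sum_{\rho^u=1}\rho^j\Bigr)\prod_{\beta\in B}(\zeta^j-\zeta^{u\beta})\qquad(j\ge0).$$
This is nonzero exactly when $j=iu$ with the residue of $i$ outside $B$. Thus $\Phi_q(0)\ne0$, and $\Phi_q(j)\ne0$ implies $-jy_q\in\Sigma_0(S_q)$. Moreover $\Phi_q$ is a linear combination of at most $u(|B|+1)\le1+2\delta_qd_q$ functions of the form $j\mapsto\xi^j$ with $\xi\in F^\times$. Allowing zero coefficients, we can therefore write
$$\Phi(j):=\prod_{q\mid b}\Phi_q(j)=\sum_{l=1}^w\gamma_l\,\xi_l^{\,j},\qquad\gamma_l\in F,\ \xi_l\in F^\times.$$

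Choose $\alpha_1,\dots,\alpha_{tw}$ by listing each $\xi_l^{-1}$ exactly $t$ times. Since $t/d_p>\delta_p$, equation \eqref{eq:kill} shows that $f_p\prod_i(1-\alpha_i\xi_lX^{x_i})=0$ for each $l$. Multiply by $\gamma_l$, sum over $l$, and take the coefficient at $X^0$. This gives
$$\sum_{J\subseteq\{1,\dots,tw\}}\Phi(|J|)\;f_p\Bigl(-\sum_{i\in J}x_i\Bigr)\prod_{i\in J}(-\alpha_i)=0.$$
The summand for $J=\emptyset$ is nonzero, so the summand for some nonempty $J$ is nonzero too. For this $J$ we have $-\sum_{i\in J}x_i\in\Sigma_0(S_p)$ and $-|J|y_q\in\Sigma_0(S_q)$ for all $q\mid b$. Hence $\prod_{i\in J}T_i$ extends to a zero-sum subsequence of $S$, a contradiction.
\end{proof}

To sum this bound over all orders we need a crude form of amalgamation.

\begin{defn}
Let $d$ be mixed and $q\mid d$. Suppose a sequence has $q$ terms of order $d$ whose sum has order dividing $d/q$. Replacing these terms by their sum is an \textit{amalgamation}. A sequence is \textit{reduced} if it admits no amalgamation.
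\end{defn}

An amalgamation shortens a sequence, does not decrease its cross number, and keeps it zero-sum free if it was so. Any $q$ terms of order $d$ with the same image under $g\mapsto(d/q)g\in G[q]$ can be amalgamated. So in a reduced sequence
\begin{equation}\label{eq:reduced}
a(d)\le q^{r+1}\quad\text{for all mixed $d$ and all $q\mid d$.}
\end{equation}

Say that $G$ has \textit{property} $(*)$ if $\kk(M)\le\frac23\Delta$ for every reduced zero-sum free sequence over $G$. Every $p$-group has property $(*)$, since $M$ is then empty.

\begin{lem}\label{lem:star}
If $C_0$ is large enough and $P\ge C_0R^8$, then $G$ has property $(*)$.
\end{lem}

\begin{proof}
Let $S$ be reduced and zero-sum free. Put $A=2r+4$ and $h_p=AR\log p$. Call $p$ \textit{loose} if $\delta_p\ge100h_p/p$, and \textit{tight} otherwise. We divide the mixed orders $d$ occurring in $S$ into three classes.

\textit{Class 1: $d$ has at least two loose prime divisors, and $d\le p^A$ for the smallest of them, $p$.} For each loose prime $q$, let $T_q$ consist of the mixed terms whose order is divisible by $q$ and is at most $q^A$. Their components outside $G_q$ generate a subgroup of order at most $q^{AR}$, since its projection to each of the $R$ cyclic summands has order at most $q^A$. By \eqref{eq:quarter},
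$$\kk(T_q)\le1.14\,\delta_q+4.6\,h_q/q\le1.2\,\delta_q.$$
Each term in Class~1 lies in at least two of the $T_q$. So this class contributes at most $0.6\,\Delta$ to $\kk(M)$.

\textit{Class 2: $d$ has at least two loose prime divisors, and $d>p^A$ for the smallest of them, $p$.} Here \eqref{eq:reduced} gives $a(d)/d\le p^{-1}d^{-1/2}\le\Delta d^{-1/2}$. The contribution is at most
$$\Delta\sum_{d\mid n,\ d>1}d^{-1/2}\le\Delta\bigl((1-P^{-1/2})^{-R}-1\bigr)\le0.01\,\Delta$$
when $C_0$ is large.

\textit{Class 3: $d$ has at most one loose prime divisor.} Choose $p\mid d$ with $z:=\delta_pd_p\ge1$, taking the loose prime divisor if there is one and using Lemma~\ref{lem:single} otherwise. All prime divisors of $b=d/d_p>1$ are then tight.

Put $\varepsilon=1/100$ and $\theta=\varepsilon/(2r)$. Below, $C\ge1$ denotes absolute constants that do not depend on $C_0$ and may change from one occurrence to the next. For $q\mid b$, tightness gives $1/d_q+2\delta_q\le CR^2q^{\varepsilon-1}$. Since $|G[b]|\le b^r$ and $(\theta\log b)^{1+\varepsilon}\le Cb^{\theta/2}$, we also have
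$$\ell(|G[b]|)\le C(r\log b)^{1+\varepsilon}\le Cr^{2+2\varepsilon}b^{\theta/2}.$$
Lemma~\ref{lem:count} and \eqref{eq:reduced} now give the two bounds
$$\frac{a(d)}d\le\delta_p\,\frac{Y}{\rad(b)},\qquad\frac{a(d)}d\le\delta_p\,\frac{\rad(b)^{r+1}}{bz},$$
where $Y=Cr^{2+2\varepsilon}b^{\theta/2}\prod_{q\mid b}(CR^2q^\varepsilon)\ge1$. Take their geometric mean with weights $1-\theta$ and $\theta$. As $Y^{1-\theta}\le Y$ and $(r+2)\theta\le2\varepsilon$, we get
\begin{equation}\label{eq:class3}
\frac{a(d)}d\le\delta_p\cdot Cr^{2+2\varepsilon}z^{-\theta}\prod_{q\mid b}\bigl(CR^2q^{3\varepsilon-1}b_q^{-\theta/2}\bigr).
\end{equation}

Fix $p$ and sum \eqref{eq:class3} over $d_p$ and $b$. The values of $z$ are at least $1$ and lie in a geometric progression with ratio $p$, so $\sum z^{-\theta}\le(1-2^{-\theta})^{-1}\le Cr$. Likewise $\sum_{j\ge1}q^{-j\theta/2}\le Cr$ for each $q$. There are at most $R$ primes, so the sum over $b>1$ of the product in \eqref{eq:class3} is at most
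$$\bigl(1+CR^3P^{3\varepsilon-1}\bigr)^R-1\le CR^4P^{3\varepsilon-1}$$
when $C_0$ is large. Summing over $p$, we find that Class~3 contributes at most
$$CR^{7.02}P^{-0.97}\Delta\le CC_0^{-0.97}\Delta\le0.01\,\Delta.$$
Altogether $\kk(M)\le0.62\,\Delta$.
\end{proof}

It remains to pass from property $(*)$ to the exact statements.

\begin{lem}[Splitting lemma]\label{lem:split}
Suppose $n$ is mixed, $P\ge5$, and every direct sum of some of the primary components of $G$, including $G$ itself, has property $(*)$. Then (1)--(3) of Theorem~\ref{thm:A} hold.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:pgroup} and induction on the number of primes, Conjecture~\ref{conj:KZ} holds for each $G/G_q$. We shall also use that a zero-sum free sequence $T$ over $G_q$ with $\kk(T)=\kk^\star(G_q)$ has $\Sigma_0(T)=G_q$. Indeed, if $x\notin\Sigma_0(T)$, then $(-x)T$ is zero-sum free with a larger cross number.

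\textit{Step 1: the value of $\kk(G)$.} Any zero-sum free sequence can be amalgamated until it is reduced. For a reduced one, \eqref{eq:account} and $(*)$ give $\kk(S)\le\kk^\star(G)-\Delta/3$. So $\kk(G)=\kk^\star(G)$, and a reduced extremal sequence has $\Delta=0$ and no mixed term. It thus has the form in (2).

\textit{Step 2: extremal zero-sum free sequences are reduced.} Otherwise some extremal sequence $S$ becomes a reduced one, $S'$, after a single amalgamation of $q$ terms of mixed order $d$. The cross number is unchanged, so their sum has order exactly $d/q$. By Step~1 this is a power of a prime $p$, and $p\ne q$ because $d$ is mixed. Hence $S_q=S'_q$ and $\Sigma_0(S_q)=G_q$. The terms of $S$ outside $G_q$ therefore remain zero-sum free modulo $G_q$. In the quotient the $q$ amalgamated terms have order $d/q$, so the image has cross number $\kk^\star(G/G_q)+q(q-1)/d$. This is impossible, and (2) follows.

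\textit{Step 3: the value of $\KK(G)$.} Let $U$ be minimal zero-sum with $\kk(U)\ge\KK^\star(G)$, and note that $\KK^\star(G)>1$. The terms replaced in an amalgamation have cross number $q/d<1$, so they form a proper subsequence and the result is again minimal zero-sum. We may thus assume that $U$ is reduced. Write $U=M\prod_pU_p$ with $M$ the mixed part. If $M$ were empty, minimality would place $U$ in a single $G_p$, and then $\kk(U)\le\KK^\star(G_p)<\KK^\star(G)$. So $M$ is nonempty and each $U_p$ is zero-sum free. Define $\delta_p$ and $\Delta$ using the $U_p$, and let $g$ be a term of $M$, of order $d$.

Suppose $|M|\ge2$. Then $g\prod_pU_p$ is zero-sum free, and Lemma~\ref{lem:single} gives $1/d\le\Delta/P\le\Delta/5$. Applying $(*)$ to $U$ with $g$ removed, we get $\kk(M)\le(\frac23+\frac15)\Delta\le\Delta$. Hence $\kk(U)\le\kk^\star(G)$, a contradiction.

So $M=g$, and each $g_pU_p$ is minimal zero-sum over $G_p$ (it is the single term $0$ if $g_p=0$). Theorem~\ref{thm:pgroup} gives $\kk(U_p)\le\kk^\star(G_p)+1/n_p-1/d_p$, whence
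$$\kk(U)-\KK^\star(G)\le\Bigl(\prod_p\frac1{d_p}-\sum_p\frac1{d_p}\Bigr)-\Bigl(\prod_p\frac1{n_p}-\sum_p\frac1{n_p}\Bigr).$$
For $x_p\in(0,1]$, the function $\prod x_p-\sum x_p$ is nonincreasing in each variable, and is strictly decreasing in it if some other variable is less than $1$. So the right side is at most $0$, with equality only for $d=n$. It follows that $\KK(G)=\KK^\star(G)$ and that a reduced extremal $U$ has the form in (3).

\textit{Step 4: extremal minimal zero-sum sequences are reduced.} Otherwise some extremal $U$ becomes a reduced $U'$ after one amalgamation of $q$ terms of mixed order $d$. Their sum has order $d/q<n$, so by Step~3 it is not the mixed term of $U'$. As in Step~2, it lies in $G_p$ for some $p\ne q$, and $\Sigma_0(U_q)=G_q$. The terms of $U$ outside $G_q$ then form a minimal zero-sum sequence modulo $G_q$. Indeed, a proper nonempty subsequence of them with sum in $G_q$ could be completed by terms of $U_q$ to a proper zero-sum subsequence of $U$. The cross number of this image is $\KK^\star(G/G_q)+q(q-1)/d$, which is impossible.
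\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Omitting primary components does not decrease $P$ or increase $R$. So Lemma~\ref{lem:star} verifies the hypothesis of Lemma~\ref{lem:split}.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}

Here we supplement the counting lemma with a sieve, which is more efficient when no deficit is very small.

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The hypothesis passes to every sum of at least two primary components. By Lemma~\ref{lem:split} it therefore suffices to show that $\kk(M)\le\frac23\Delta$ for every zero-sum free sequence over $G$.

Put $\Omega=\Omega(n)$ and $L=\log|G|\log\log|G|$. As $|G|\ge6$, we have $L\ge1$, $\log|G|\le2L$, and $\ell(|G|)\le CL$ for an absolute constant $C$. In particular $E(G)\le2\Omega L/P\le2/(C_1\Omega)$. If $\Delta\ge100E(G)$, then \eqref{eq:global} gives $\kk(M)\le0.6\,\Delta$. So we may assume $\Delta\le200/(C_1\Omega)$. For large $C_1$ we then have
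$$\eta:=3\max(\Delta,1/P)\le\frac1{2\Omega}.$$
We claim that if $d$ has exactly $k\ge2$ prime divisors and $a(d)>0$, then
\begin{equation}\label{eq:type}
\frac{a(d)}d\le\frac{9CL\Delta}P\,\eta^{k-2}.
\end{equation}

\textit{Case 1: $\delta_q<1/q$ for some $q\mid d$.} We can find distinct primes $p,q\mid d$ with $\delta_pd_p\ge1$ and $\delta_q<1/q$. This is clear if some $p\mid d$ has $\delta_p\ge1/p$. Otherwise take $p$ from Lemma~\ref{lem:single} and let $q$ be any other prime divisor of $d$. Now $1/d_p+\delta_p\le3\Delta$ and $1/d_q+2\delta_q\le3/P$. Each of the other $k-2$ prime divisors contributes a factor at most $\eta$ in Lemma~\ref{lem:count}. This proves \eqref{eq:type}.

\textit{Case 2: $\delta_q\ge1/q$ for all $q\mid d$.} Let $p$ be the largest prime divisor of $d$. Put $m=d/\rad(d)$ and $J=\lfloor2\Delta p\rfloor+1\le3\Delta p$. Suppose that $a(d)>mJ\ell(|G|)$. By Lemma~\ref{lem:sun}, the terms of order $d$ contain $mJ$ disjoint nonempty subsequences with a common sum $g\in G[d]$.

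For each $q\mid d$ we have $mg_q\in G[q]$. Lemma~\ref{lem:line}, with $u=1$ and $v=q$, shows that $-jmg_q\in\Sigma_0(S_q)$ for all $j$ outside at most $\delta_qq$ residue classes modulo $q$. The number of $j\in\{1,\dots,J\}$ excluded by some $q$ is at most
$$\sum_{q\mid d}\delta_qq\Bigl(\frac Jq+1\Bigr)\le\Delta J+\Delta p<J,$$
because $\Delta\le1/2$. If $j$ is not excluded, the union of $jm$ of our subsequences extends to a zero-sum subsequence of $S$. This contradiction shows that
$$\frac{a(d)}d\le\frac{3CL\Delta p}{\rad(d)}\le\frac{3CL\Delta}{P^{k-1}},$$
and \eqref{eq:type} follows again.

At most $\Omega^k$ divisors of $n$ have exactly $k$ prime divisors. Summing \eqref{eq:type}, we obtain
$$\kk(M)\le\frac{9CL\Omega^2\Delta}P\sum_{k\ge2}(\eta\Omega)^{k-2}\le\frac{18C}{C_1}\,\Delta\le\frac23\Delta$$
when $C_1$ is large.
\end{proof}

\section{Concluding Remarks}

Our results do not settle Conjecture~\ref{conj:KZ} in general. Theorems~\ref{thm:A} and~\ref{thm:B} say nothing about groups with a small prime divisor, even cyclic ones, or about groups whose total rank exceeds $P$. For these we have only Theorem~\ref{thm:C}.

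We have not tried to optimize the exponent $8$. Much of the loss comes from summing over high prime powers, which is why Theorem~\ref{thm:B} reaches further when the exponent is small. Rank about $P$ is a barrier for both of our main tools. At that point the error term $(\log|H|)/p$ in the covering lemma exceeds $1$, and the factor $\ell(|G|)$ absorbs the saving $1/P$ in \eqref{eq:type}. In view of the counterexamples of \cite{GGWZ} for the Davenport constant, it would be of interest to know what happens for $C_p^r\oplus C_q^r$ when $p$ and $q$ are comparable and $r$ lies between $p$ and $p^2$.

\end{document}
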